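\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}_{\mu}}
\newcommand{\Po}{\mathcal{P}_{\mu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\norm}[1]{\|#1\|}

\title{On ground states of fractional Choquard equations\\
as points of least norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Cingolani, Gallo and Tanaka
on the existence of a radial ground state of Mountain Pass type for
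\begin{equation}\tag{P}
(-\Delta)^s u+\mu u=(I_\alpha*F(u))F'(u)\quad\hbox{in $\R^N$},
\end{equation}
for all $N\geq2$, $s\in(0,1)$, $\alpha\in(0,N)$, $\mu>0$ and all
$F\in C^1(\R)$ of Berestycki--Lions type. The solution is a nonzero function
of least norm among those with nonpositive Pohozaev functional, for a suitable
Hilbert norm. It minimizes the energy on a sphere of that norm, and this gives
both the equation and the Mountain Pass characterization. No Palais--Smale
sequence, deformation lemma or minimax theorem is used.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this note is the doubly nonlocal equation
\begin{equation}\label{eq_main}
(-\Delta)^s u+\mu u=(I_\alpha*F(u))f(u)\quad\hbox{in $\R^N$},
\end{equation}
with $N\geq2$, $s\in(0,1)$, $\alpha\in(0,N)$ and $\mu>0$. The operator
$(-\Delta)^s$ is the Fourier multiplier with symbol $|\xi|^{2s}$, the function
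$I_\alpha(x)=A_{N,\alpha}|x|^{\alpha-N}$, $A_{N,\alpha}>0$, is the Riesz
kernel, and $F(t)=\int_0^tf(\tau)\,d\tau$. Equations of this kind go back to
the models of Pekar and Choquard when $s=1$ \cite{Lie}, and are related to
boson stars when $s=\frac12$ \cite{FJL}.

For $s=1$, Moroz and Van Schaftingen \cite{MS} found ground states under
hypotheses modelled on those of Berestycki and Lions \cite{BL}, by means of
Palais--Smale sequences that satisfy the Pohozaev identity asymptotically. Tang
and Chen \cite{TC} recovered their result by minimizing on the Pohozaev set.
For $s\in(0,1)$, powers were studied in \cite{DSS}, and more general
nonlinearities, under additional restrictions, in \cite{SGY,Luo}. Cingolani,
Gallo and Tanaka \cite{CGT} needed only the following conditions:
\begin{itemize}
\item[(f1)] $f:\R\to\R$ is continuous;
\item[(f2)] $tf(t)=O\big(|t|^{\frac{N+\alpha}{N}}\big)$ as $t\to0$, and
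$tf(t)=O\big(|t|^{\frac{N+\alpha}{N-2s}}\big)$ as $|t|\to\infty$;
\item[(f3)] $F(t)=o\big(|t|^{\frac{N+\alpha}{N}}\big)$ as $t\to0$, and
$F(t)=o\big(|t|^{\frac{N+\alpha}{N-2s}}\big)$ as $|t|\to\infty$;
\item[(f4)] $F(t_0)\neq0$ for some $t_0\neq0$.
\end{itemize}
Our aim is a simpler proof of their main result, \cite[Theorem 1.1]{CGT}.

\begin{Theorem}\label{th_main}
Under \textnormal{(f1)--(f4)}, equation \eqref{eq_main} has a radial weak
solution $u\neq0$ such that
\begin{equation}\label{eq_Poh}
\frac{N-2s}{2}\norm{(-\Delta)^{s/2}u}_2^2+\frac N2\mu\norm{u}_2^2
=\frac{N+\alpha}{2}\int_{\R^N}(I_\alpha*F(u))F(u)\,dx.
\end{equation}
Its energy is positive and equals the Mountain Pass level. It is also the least
energy of a nonzero function in $H^s_r(\R^N)$, solution or not, that satisfies
\eqref{eq_Poh}.
\end{Theorem}

The definitions, recalled in Section \ref{sec_ex}, are those of \cite{CGT}. In
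particular, here as there, paths and competitors lie in the radial space
$H^s_r(\R^N)$; see Remark \ref{rem_nonradial} for nonradial competitors. The
regularity and decay theorems of \cite{CGT} are independent of Theorem
\ref{th_main} and are not discussed here.

The obstacle to a direct minimization is the Lagrange multiplier. The three
terms of the energy scale differently, so the multiplier cannot be scaled away
as in \cite{BL}. On the Pohozaev set, the usual way to show that it vanishes is
to apply the Pohozaev identity to the multiplier equation, and this calls for
regularity that is not at hand when $f$ is merely continuous. The proof in
\cite{CGT} therefore verifies a Palais--Smale--Pohozaev condition, adapts the
deformation theory built for that condition in \cite{HT}, runs a minimax
argument, and then compares two levels. The recent extension \cite{CCD} also
finds a Mountain Pass solution first and identifies its level afterwards.

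We start instead from the identity
$$\J(u)=\norm{u}_*^2+\frac{1}{N+\alpha}\Po(u),$$
where $\J$ is the energy, $\Po$ is the Pohozaev functional and
$\norm{\cdot}_*$ is an equivalent Hilbert norm. Let $u$ be a point of
$\{\Po\leq0\}\setminus\{0\}$ nearest to the origin. Then $\Po\geq0$ on the
closed ball of radius $\norm{u}_*$, so \emph{$u$ minimizes $\J$ on the sphere
bounding that ball}. Dilations cross the sphere transversally, and the energy
is stationary along them at $u$; hence the multiplier is zero. This last
argument involves only two real variables, and so it needs no regularity of
$u$. Since every Mountain Pass path meets the same sphere, the minimax level is
identified as well.

Several ingredients are borrowed. Minimizing the quadratic remainder of the
energy where a scaling functional is nonpositive is a device from the theory of
Klein--Gordon equations \cite{Sha,IMN}. The use of the dilation parameter as an
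independent variable is due to Jeanjean \cite{Jea} (see also
\cite[Remark 1.3]{Sca}), and the optimal path to Jeanjean and Tanaka \cite{JT}.
For Choquard equations the closest works are \cite{TC,Luo}, which minimize on
the Pohozaev set by projecting onto it along dilations; for $s=1$ the identity
above is the limit $t\to0$ of an identity in \cite{TC}. Criticality of the
minimizer is obtained in \cite{Luo} from a deformation lemma. In related
problems it has been proved directly by Gallo and Schino \cite{GS}, and through
an abstract nonsmooth criterion by Mederski and Zeng \cite{MZ}. What we add is
the replacement of the Pohozaev constraint by the sphere, combined with the
multiplier rule in the plane. No projection onto the Pohozaev set is then
needed, nor any convergence of the derivatives of $\J$.

Section \ref{sec_pre} states the three classical results on which we rely and
checks the standard properties of the nonlocal term. Theorem \ref{th_main} is
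proved in Section \ref{sec_ex}.

\section{Preliminaries}\label{sec_pre}

We write $\norm{\cdot}_p$ for the norm of $L^p(\R^N)$, and $H^s(\R^N)$ for the
Hilbert space of real functions with
$$\norm{u}_{H^s}^2:=\norm{(-\Delta)^{s/2}u}_2^2+\norm{u}_2^2<\infty.$$
Its closed subspace of radial functions is $H^s_r(\R^N)$. Note that $N>2s$, and
put
$$2^*_s:=\frac{2N}{N-2s},\qquad q:=\frac{2N}{N+\alpha}\in(1,2).$$
The following results can be found in \cite[Theorem 6.5]{DPV}, \cite{Lio} and
\cite[Theorem 4.3]{LL}, respectively.

\begin{Proposition}\label{prop_tools}
Let $N\geq2$, $s\in(0,1)$ and $\alpha\in(0,N)$.
\begin{itemize}
\item[\textnormal{(a)}] \textnormal{(Sobolev)} $H^s(\R^N)$ embeds continuously
in $L^{2^*_s}(\R^N)$.
\item[\textnormal{(b)}] \textnormal{(Lions)} $H^s_r(\R^N)$ embeds compactly in
$L^p(\R^N)$ for $2<p<2^*_s$.
\item[\textnormal{(c)}] \textnormal{(Hardy--Littlewood--Sobolev)} For all
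$g,h\in L^q(\R^N)$,
$$\int_{\R^{2N}}I_\alpha(x-y)\,|g(x)|\,|h(y)|\,dx\,dy
\leq C(N,\alpha)\norm{g}_q\norm{h}_q.$$
\end{itemize}
\end{Proposition}

For $u\in H^s(\R^N)$ let
$$\D(u):=\int_{\R^{2N}}I_\alpha(x-y)F(u(x))F(u(y))\,dx\,dy.$$
The hypotheses on $f$ enter only through the next lemma, which is well known.
The argument for (iii) is a form of Strauss' compactness lemma \cite{Str}, and
the one for (iv) comes from \cite{MS}.

\begin{Lemma}\label{lem_D}
Under \textnormal{(f1)--(f4)}, the functional $\D$ is finite on $H^s(\R^N)$
and has the following properties.
\begin{itemize}
\item[\textnormal{(i)}] $\D(u)=o(\norm{u}_{H^s}^2)$ as $u\to0$.
\item[\textnormal{(ii)}] For $u,\varphi\in H^s(\R^N)$, the function
$\eps\mapsto\D(u+\eps\varphi)$ is $C^1$ on $(-1,1)$. Its derivative at $0$ is
$2\int_{\R^N}(I_\alpha*F(u))f(u)\varphi\,dx$, a bounded linear form in
$\varphi$.
\item[\textnormal{(iii)}] If $u_n\wto u$ in $H^s_r(\R^N)$, then
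$\D(u_n)\to\D(u)$.
\item[\textnormal{(iv)}] $\D(v)>0$ for some $v\in H^s_r(\R^N)$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i), (ii). Let $G(\tau):=\tau^{2/q}+\tau^{2^*_s/q}$ for $\tau\geq0$. The two
exponents are those in (f2), and both exceed $1$. Hence (f1)--(f2) give
$$|F(t)|+\tau|f(t)|\leq CG(\tau)\quad\hbox{whenever $|t|\leq\tau$}.$$
Put $w:=|u|+|\varphi|$. For $|\eps|<1$, the integrand of $\D(u+\eps\varphi)$
and its $\eps$-derivative are continuous in $\eps$ and dominated by
$CI_\alpha(x-y)G(w(x))G(w(y))$. By Proposition \ref{prop_tools} (c) and (a),
the integral of this majorant is at most
$$C\norm{G(w)}_q^2
\leq C\big(\norm{w}_2^{2/q}+\norm{w}_{2^*_s}^{2^*_s/q}\big)^2
\leq C'\,G\big(\norm{u}_{H^s}+\norm{\varphi}_{H^s}\big)^2.$$
The case $\varphi=0$ gives finiteness and (i). Differentiation under the
integral sign gives (ii), the linear form being bounded on
$\{\norm{\varphi}_{H^s}\leq1\}$ by the same estimate.

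(iii). By Proposition \ref{prop_tools} (c), it suffices to show that every
subsequence has a further subsequence along which $F(u_n)\to F(u)$ in
$L^q(\R^N)$. Fix $p\in(2,2^*_s)$. By Proposition \ref{prop_tools} (b) we may
assume that $u_n\to u$ a.e.\ and $|u_n|\leq h\in L^p(\R^N)$. Given $\delta>0$,
(f3) and the continuity of $F$ yield
$2^q|F(t)|^q\leq\delta(t^2+|t|^{2^*_s})+C_\delta|t|^p$ on $\R$. Therefore
$$\Big(|F(u_n)-F(u)|^q-\delta\big(u_n^2+|u_n|^{2^*_s}\big)\Big)_+
\leq C_\delta h^p+2^q|F(u)|^q\in L^1(\R^N).$$
The left-hand side tends to $0$ a.e., so by dominated convergence
$$\limsup_{n\to\infty}\norm{F(u_n)-F(u)}_q^q
\leq\delta\sup_n\big(\norm{u_n}_2^2+\norm{u_n}_{2^*_s}^{2^*_s}\big).$$
The supremum is finite and $\delta$ is arbitrary.

(iv). Take radial $v_n\in C_c^\infty(B_2)$ with $|v_n|\leq|t_0|$ and
$v_n\to t_0\chi_{B_1}$ a.e., where $B_r:=\{|x|<r\}$. By dominated convergence,
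$\D(v_n)\to F(t_0)^2\int_{B_1\times B_1}I_\alpha(x-y)\,dx\,dy>0$.
\end{proof}

\section{Existence of ground states}\label{sec_ex}

From now on (f1)--(f4) are in force. The energy and the Pohozaev functional are
\begin{align*}
\J(u)&:=\frac12\norm{(-\Delta)^{s/2}u}_2^2+\frac\mu2\norm{u}_2^2-\frac12\D(u),\\
\Po(u)&:=\frac{N-2s}{2}\norm{(-\Delta)^{s/2}u}_2^2+\frac N2\mu\norm{u}_2^2
-\frac{N+\alpha}{2}\D(u),
\end{align*}
so that \eqref{eq_Poh} reads $\Po(u)=0$. By Lemma \ref{lem_D} (ii), $\J$ has
the G\^ateaux derivative
$$\J'(u)\varphi=\int_{\R^N}\Big((-\Delta)^{s/2}u\,(-\Delta)^{s/2}\varphi
+\mu u\varphi-(I_\alpha*F(u))f(u)\varphi\Big)\,dx,$$
and $u$ is a \emph{weak solution} of \eqref{eq_main} if $\J'(u)\varphi=0$ for
all $\varphi\in H^s(\R^N)$. As in \cite{CGT}, the \emph{Mountain Pass level}
and the \emph{Pohozaev level} are
\begin{align*}
l(\mu)&:=\inf_{\gamma\in\Gamma_\mu}\max_{t\in[0,1]}\J(\gamma(t)),\\
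p(\mu)&:=\inf\big\{\J(v)\mid v\in H^s_r(\R^N)\setminus\{0\},\ \Po(v)=0\big\},
\end{align*}
where $\Gamma_\mu$ consists of the continuous paths
$\gamma:[0,1]\to H^s_r(\R^N)$ with $\gamma(0)=0$ and $\J(\gamma(1))<0$.

The formula
$$\norm{v}_*^2:=
\frac{(\alpha+2s)\norm{(-\Delta)^{s/2}v}_2^2+\alpha\mu\norm{v}_2^2}{2(N+\alpha)}$$
defines an equivalent Hilbert norm on $H^s(\R^N)$. Comparing coefficients, we
find
\begin{equation}\label{eq_key}
\J(v)=\norm{v}_*^2+\frac{1}{N+\alpha}\Po(v).
\end{equation}
For $t>0$ and $v_t:=v(\cdot/t)$, a change of variables gives
\begin{equation}\label{eq_scal}
\begin{gathered}
\norm{(-\Delta)^{s/2}v_t}_2^2=t^{N-2s}\norm{(-\Delta)^{s/2}v}_2^2,\\
\norm{v_t}_2^2=t^N\norm{v}_2^2,\qquad\D(v_t)=t^{N+\alpha}\D(v).
\end{gathered}
\end{equation}
The minimization problem to be solved is
\begin{equation}\label{eq_min}
\rho:=\inf_{v\in\M}\norm{v}_*,\qquad
\M:=\big\{v\in H^s_r(\R^N)\setminus\{0\}\mid\Po(v)\leq0\big\}.
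\end{equation}

\begin{Theorem}\label{th_min}
The infimum $\rho$ is positive and attained, and
\begin{equation}\label{eq_ball}
\J(v)\geq\norm{v}_*^2\quad
\hbox{for all $v\in H^s_r(\R^N)$ with $\norm{v}_*\leq\rho$}.
\end{equation}
Every minimizer $u$ of \eqref{eq_min} is a weak solution of \eqref{eq_main}
with $\Po(u)=0$ and $\J(u)=\rho^2$.
\end{Theorem}

\begin{proof}
\textbf{Step 1.} \emph{A minimizer exists.} If $v$ is given by Lemma
\ref{lem_D} (iv), then $\Po(v_t)<0$ for large $t$ by \eqref{eq_scal}, so
$\M\neq\emptyset$. By the definition of $\Po$, there is $c>0$ such that
$$\D(v)\geq c\norm{v}_*^2\quad\hbox{for all $v\in\M$},$$
and Lemma \ref{lem_D} (i) then gives $\rho>0$. A minimizing sequence $(u_n)$ is
bounded, so we may assume that $u_n\wto u$ in $H^s_r(\R^N)$. By Lemma
\ref{lem_D} (iii) we have $\D(u)=\lim\D(u_n)\geq c\rho^2$, whence $u\neq0$.
Weak lower semicontinuity of the quadratic terms gives $\Po(u)\leq0$ and
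$\norm{u}_*\leq\rho$. Thus $u$ is a minimizer.

\smallskip
\textbf{Step 2.} \emph{Any minimizer $u$ minimizes $\J$ on the sphere of radius
$\rho$ in $H^s_r(\R^N)$.} Let $v$ be radial with $\norm{v}_*\leq\rho$. For
$0<\eps<1$ we have $(1-\eps)v\notin\M$, so $\Po((1-\eps)v)\geq0$. Letting
$\eps\to0$ we get $\Po(v)\geq0$, which by \eqref{eq_key} is \eqref{eq_ball}.
Taking $v=u\in\M$ shows that $\Po(u)=0$, and hence $\J(u)=\rho^2$. By
\eqref{eq_ball}, this is the least value of $\J$ on the sphere.

\smallskip
\textbf{Step 3.} \emph{The multiplier vanishes.} Fix $\varphi\in H^s_r(\R^N)$,
and for $(\eps,t)\in(-1,1)\times(0,\infty)$ set
$$j(\eps,t):=\J\big((u+\eps\varphi)_t\big),\qquad
k(\eps,t):=\norm{(u+\eps\varphi)_t}_*^2.$$
By \eqref{eq_scal} and Lemma \ref{lem_D} (ii), both are finite sums of powers
of $t$ multiplied by $C^1$ functions of $\eps$. They are therefore $C^1$, and
\eqref{eq_scal} gives
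$$\partial_tj(0,1)=\Po(u)=0,\qquad\partial_tk(0,1)\geq(N-2s)\rho^2>0.$$
By Step 2, the point $(0,1)$ minimizes $j$ on $\{k=\rho^2\}$. Since
$\nabla k(0,1)\neq0$, the Lagrange multiplier rule in $\R^2$ provides
$\lambda\in\R$ with $\nabla j(0,1)=\lambda\nabla k(0,1)$. The $t$-component of
this equation forces $\lambda=0$. The $\eps$-component then reads
$\J'(u)\varphi=0$.

\smallskip
\textbf{Step 4.} \emph{Nonradial test functions.} We repeat the argument of
Palais \cite{Pal}. Let $z\in H^s(\R^N)$ represent the bounded linear form
$\J'(u)$, that is, $(z,\varphi)_{H^s}=\J'(u)\varphi$ for all
$\varphi\in H^s(\R^N)$. As $u$ is radial, this form is invariant under $O(N)$,
and so is the scalar product. By uniqueness, $z$ is radial. Step 3 now gives
$\norm{z}_{H^s}^2=\J'(u)z=0$, so $u$ is a weak solution.
\end{proof}

It remains to identify the two levels.

\begin{Proposition}\label{prop_levels}
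We have $l(\mu)=p(\mu)=\rho^2$.
\end{Proposition}

\begin{proof}
Let $u$ be a minimizer of \eqref{eq_min}. Any competitor $v$ for $p(\mu)$ lies
in $\M$, so $\J(v)=\norm{v}_*^2\geq\rho^2$ by \eqref{eq_key}. Equality holds
for the competitor $u$. Hence $p(\mu)=\rho^2$.

If $\gamma\in\Gamma_\mu$, then $\norm{\gamma(1)}_*>\rho$ by \eqref{eq_ball}.
Thus $\gamma$ meets the sphere of radius $\rho$, on which $\J\geq\rho^2$. Hence
$l(\mu)\geq\rho^2$.

For the opposite inequality, \eqref{eq_scal} shows that
$t^{1-N-\alpha}\frac{d}{dt}\J(u_t)$ equals
$$\frac{N-2s}{2}\,t^{-\alpha-2s}\norm{(-\Delta)^{s/2}u}_2^2
+\frac N2\,t^{-\alpha}\mu\norm{u}_2^2-\frac{N+\alpha}{2}\D(u).$$
This expression decreases in $t$ and vanishes at $t=1$. Therefore
$\J(u_t)\leq\J(u)=\rho^2$ for all $t>0$. Since $\D(u)>0$, we can choose $T$
with $\J(u_T)<0$. Put $\gamma(0):=0$ and $\gamma(t):=u_{tT}$ for $0<t\leq1$.
This path is continuous at $0$ by \eqref{eq_scal}. It is continuous for $t>0$
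because dilations act continuously on $L^2(\R^N)$ and
$(-\Delta)^{s/2}u_t=t^{-s}\big((-\Delta)^{s/2}u\big)_t$. So
$\gamma\in\Gamma_\mu$, and $l(\mu)\leq\rho^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
Theorem \ref{th_min} provides a radial weak solution $u\neq0$ with $\Po(u)=0$
and $\J(u)=\rho^2>0$. By Proposition \ref{prop_levels},
$\J(u)=l(\mu)=p(\mu)$.
\end{proof}

We close with two by-products, which the proof above does not use.

\begin{Remark}
By \eqref{eq_key} and Proposition \ref{prop_levels}, every function attaining
$p(\mu)$ is a minimizer of \eqref{eq_min}, and hence a weak solution. This is
\cite[Proposition 3.4]{CGT}, proved there by a second application of the
deformation lemma.
\end{Remark}

\begin{Remark}\label{rem_nonradial}
Under (f1)--(f4) alone, neither \cite{CGT} nor this note compares $u$ with
nonradial functions. The comparison follows at once from \eqref{eq_min} if $f$
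is odd and has constant sign on $(0,\infty)$, the hypothesis used for symmetry
in \cite{MS}. Changing $F$ to $-F$ if necessary, we may assume that $F$ is even
and nondecreasing on $[0,\infty)$. Let $v\in H^s(\R^N)\setminus\{0\}$ satisfy
$\Po(v)=0$, and let $v^\sharp$ be the symmetric decreasing rearrangement of
$|v|$. Then $\norm{v^\sharp}_2=\norm{v}_2$ and
$\norm{(-\Delta)^{s/2}v^\sharp}_2\leq\norm{(-\Delta)^{s/2}v}_2$
\cite[Theorem 9.2]{AL}. Since $F(v^\sharp)=F(v)^\sharp$, the Riesz
rearrangement inequality \cite[Theorem 3.7]{LL} gives
$\D(v^\sharp)\geq\D(v)$. Hence $v^\sharp\in\M$, and
$$\J(v)=\norm{v}_*^2\geq\norm{v^\sharp}_*^2\geq\rho^2=\J(u).$$
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AL} F. J. Almgren, E. H. Lieb, \emph{Symmetric decreasing
rearrangement is sometimes continuous}, J. Amer. Math. Soc. \textbf{2} (1989),
683--773.

\bibitem{BL} H. Berestycki, P.-L. Lions, \emph{Nonlinear scalar field
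equations I. Existence of a ground state}, Arch. Ration. Mech. Anal.
\textbf{82} (1983), 313--345.

\bibitem{CCD} A. Cannone, S. Cingolani, S. Dipierro, \emph{Ground state
solutions for Hartree type equations driven by superposition operators and
Pohozaev identity}, arXiv:2607.19076.

\bibitem{CGT} S. Cingolani, M. Gallo, K. Tanaka, \emph{On fractional
Schr\"odinger equations with Hartree type nonlinearities}, arXiv:2110.07530.

\bibitem{DSS} P. d'Avenia, G. Siciliano, M. Squassina, \emph{On fractional
Choquard equations}, Math. Models Methods Appl. Sci. \textbf{25} (2015),
1447--1476.

\bibitem{DPV} E. Di Nezza, G. Palatucci, E. Valdinoci, \emph{Hitchhiker's
guide to the fractional Sobolev spaces}, Bull. Sci. Math. \textbf{136} (2012),
521--573.

\bibitem{FJL} J. Fr\"ohlich, B. L. G. Jonsson, E. Lenzmann, \emph{Boson stars
as solitary waves}, Comm. Math. Phys. \textbf{274} (2007), 1--30.

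\bibitem{GS} M. Gallo, J. Schino, \emph{A Poho\v{z}aev minimization for
normalized solutions: fractional sublinear equations of logarithmic type},
arXiv:2503.24080.

\bibitem{HT} J. Hirata, K. Tanaka, \emph{Nonlinear scalar field equations with
$L^2$ constraint: mountain pass and symmetric mountain pass approaches}, Adv.
Nonlinear Stud. \textbf{19} (2019), 263--290.

\bibitem{IMN} S. Ibrahim, N. Masmoudi, K. Nakanishi, \emph{Scattering
threshold for the focusing nonlinear Klein--Gordon equation}, Anal. PDE
\textbf{4} (2011), 405--460.

\bibitem{Jea} L. Jeanjean, \emph{Existence of solutions with prescribed norm
for semilinear elliptic equations}, Nonlinear Anal. \textbf{28} (1997),
1633--1659.

\bibitem{JT} L. Jeanjean, K. Tanaka, \emph{A remark on least energy solutions
in $\R^N$}, Proc. Amer. Math. Soc. \textbf{131} (2003), 2399--2408.

\bibitem{Lie} E. H. Lieb, \emph{Existence and uniqueness of the minimizing
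solution of Choquard's nonlinear equation}, Stud. Appl. Math. \textbf{57}
(1977), 93--105.

\bibitem{LL} E. H. Lieb, M. Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc.,
Providence, 2001.

\bibitem{Lio} P.-L. Lions, \emph{Sym\'etrie et compacit\'e dans les espaces de
Sobolev}, J. Funct. Anal. \textbf{49} (1982), 315--334.

\bibitem{Luo} H. Luo, \emph{Ground state solutions of Poho\v{z}aev type for
fractional Choquard equations with general nonlinearities}, Comput. Math. Appl.
\textbf{77} (2019), 877--887.

\bibitem{MZ} J. Mederski, X. Zeng, \emph{Ground state solutions to
Born--Infeld--Choquard problem}, arXiv:2606.15858.

\bibitem{MS} V. Moroz, J. Van Schaftingen, \emph{Existence of groundstates for
a class of nonlinear Choquard equations}, Trans. Amer. Math. Soc. \textbf{367}
(2015), 6557--6579.

\bibitem{Pal} R. S. Palais, \emph{The principle of symmetric criticality},
Comm. Math. Phys. \textbf{69} (1979), 19--30.

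\bibitem{Sca} \emph{Scaled eigenvalue problems without Pohozaev identity
assumptions}, preprint, arXiv:2612.30819.

\bibitem{Sha} J. Shatah, \emph{Unstable ground state of nonlinear
Klein--Gordon equations}, Trans. Amer. Math. Soc. \textbf{290} (1985),
701--710.

\bibitem{SGY} Z. Shen, F. Gao, M. Yang, \emph{Groundstates for nonlinear
fractional Choquard equations with general nonlinearities}, arXiv:1412.3184.

\bibitem{Str} W. A. Strauss, \emph{Existence of solitary waves in higher
dimensions}, Comm. Math. Phys. \textbf{55} (1977), 149--162.

\bibitem{TC} X. Tang, S. Chen, \emph{Singularly perturbed Choquard equations
with nonlinearity satisfying Berestycki--Lions assumptions}, arXiv:1903.10347.

\end{thebibliography}

\end{document}
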